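\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Rigorous Block Analysis of Universal Fluctuations in the 2D Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the normalized distribution of the absolute magnetization of the 2D Ising model on an $L\times L$ torus, uniformly in the scaling variable $x=L(\beta-\beta_c)$. Below the critical temperature every cumulant is given by a bulk susceptibility, with a correction exponentially small in $x$. Near the critical point the skewness is asymptotic to $-A/x$ with $A>0$. Both tails are found up to constants in the exponent. The lower one changes from Gaussian to stretched exponential at about $x^{1/3}$ standard deviations. The temperature $T^*(L)$ at which ``universal fluctuations'' have been reported is shown to lie in the critical window. Finally, we prove that the distribution stays a positive distance away from the Bramwell--Holdsworth--Pinton curve, for all sizes and throughout any bounded region of inverse temperature and magnetic field. This includes the case of a small field, where simulations could not tell the two apart.
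\end{abstract}

\maketitle

\section{Introduction}

A global quantity of a large system has Gaussian fluctuations when the system consists of many nearly independent parts. Close to a critical point the parts have the size of the correlation length $\xi$, and there may be only a few of them. The probability density function (PDF) of the order parameter is then expected to depend on the universality class and on $L/\xi$.

It was therefore surprising that a single skewed curve, the Bramwell--Holdsworth--Pinton (BHP) distribution, fits data from turbulence, the 2D XY model and many other systems \cite{BHP,PRL}. One of these is the 2D Ising model at a size-dependent ``bulk temperature'' $T^*(L)$. Palma and Zambrano \cite{PZ} examined this case with a cluster Monte Carlo renormalization group. They concluded that the fit reflects neither universality nor scale invariance. Clusel, Fortin and Holdsworth \cite{CFH} had instead interpreted $T^*(L)$ as a critical effect, and had obtained a still better fit in a small magnetic field.

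In this paper we decide these questions analytically. The difficulty is that $L/\xi$ is fairly large at $T^*(L)$ but does not grow with $L$, so that neither the results at the critical point nor those at a fixed low temperature apply. We use a block decomposition whose errors depend on $L/\xi$ only. It gives the cumulants and both tails of the PDF, locates $T^*(L)$, and excludes the BHP curve with or without a field.

The paper is organized as follows. Section II develops the method. Section III describes the universal fluctuations problem and the earlier work on it. In section IV we state and prove four results, and the last section contains the conclusions.

\section{The Block Method}

Spins $\sigma_v=\pm1$ on the $L\times L$ torus, $L\ge3$, have the weight $\exp(\beta\sum_{\langle v,w\rangle}\sigma_v\sigma_w+hM)$, where $M=\sum_v\sigma_v$. We denote this measure by $P$, and take $h=0$ until the last part of section IV. The plus state on $\mathbb Z^2$ is $P^+$, and $m=\langle\sigma_0\rangle^+$. For a rectangle $Q$, $M_Q$ is the sum of its spins, and $P_Q$ is the measure on $Q$ with the outermost layer frozen to $+1$. Distances are in the maximum norm, and $\Lambda_r$ is the box of radius $r$. We put
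\begin{equation}
\epsilon=\beta-\beta_c,\qquad x=\epsilon L,\qquad \xi=\lceil1/|\epsilon|\rceil,\qquad u=\xi^{15/8},\qquad b(\ell)=\ell\,\min(\ell,\xi)^{7/8}.
\end{equation}
An arbitrary $\beta_1>\beta_c$ is fixed, and $0\le\beta\le\beta_1$ throughout. The positive constants $c,C$ may change from line to line. They may depend on $\beta_1$ and on the order of a moment or cumulant, but not on $L$ or $\beta$. We write $f\asymp g$ for $cg\le f\le Cg$.

We use the Griffiths, FKG, GHS, Lebowitz and Gaussian inequalities, and the Fortuin--Kasteleyn (FK) cluster representation \cite{FFS,Grimmett}. We also use the following known facts.
\begin{itemize}
\item[(K1)] $m\asymp\epsilon^{1/8}$ for $\epsilon>0$, and $m=0$ otherwise \cite{Yang}.
\item[(K2)] In the FK model on $\Lambda_{2r}$ with any boundary condition, the probability of a path from $\Lambda_r$ to $\partial\Lambda_{2r}$ is at most $Ce^{-c|\epsilon|r}$. Here the path is dual-open if $\epsilon>0$ and open if $\epsilon<0$.
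\item[(K3)] Let $|\epsilon|r\le K$ and $\beta\ge\beta_c/2$. In the plane, a $2r\times r$ rectangle has a long dual-open crossing with probability at least $c_K$. With free boundary conditions on $\Lambda_{2r}$, $\langle\sigma_v\sigma_w\rangle\ge c_Kr^{-1/4}$ for $v,w\in\Lambda_r$.
\item[(K4)] For distinct $z_1,\dots,z_n\in\mathbb R^2$, with $z_i/\epsilon$ rounded to the lattice, $\epsilon^{-n/8}\langle\sigma_{z_1/\epsilon}\cdots\sigma_{z_n/\epsilon}\rangle^+$ converges as $\epsilon\downarrow0$ to a continuous function of the $z_i$ (see \cite{PT} and Theorem 1 of \cite{Park}).
\end{itemize}
Facts (K2) and (K3) are the standard near-critical crossing estimates \cite{DHN,DGP,DM}. That they hold at the scale $1/|\epsilon|$, without logarithmic corrections, follows from Theorems 1.3 and 1.4 of \cite{DM} and the exact correlation length \cite{BD}.

\subsection*{Exponential moments of a block}

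Let $a(r)=\langle\sigma_0\rangle_{\Lambda_r}$. We claim that for $r\ge1$,
\begin{equation}
m\le a(r)\le m+Cr^{-1/8}e^{-c|\epsilon|r}.\label{one}
\end{equation}
Let $\epsilon>0$. By (K2), with probability at least $1-Ce^{-c\epsilon r}$ the outermost open circuit around $0$ in $\Lambda_r$ exists and is joined to infinity. Its interior is wired, so $m\ge(1-Ce^{-c\epsilon r})a(r)$. With (K1), this proves (\ref{one}) when $\epsilon r\ge K$, for a large constant $K$. If $\epsilon r<K$, including $\epsilon\le0$, we raise $\beta$ to $\beta_c+K/r$ and obtain $a(r)\le Cr^{-1/8}$; bounded $r$ are trivial. For $\epsilon<0$, (K2) also gives $a(2r)\le Ce^{-c|\epsilon|r}a(r)$. This proves the claim.

Surrounding two sites at distance $d$ by disjoint plus boxes gives, under $P$ and under $P^+$,
\begin{equation}
\langle\sigma_v\sigma_w\rangle-m^2\le C(1+d)^{-1/4}e^{-c|\epsilon|d}.\label{two}
\end{equation}

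Let $Q$ have sides at most $\ell$. Under $P_Q$, the mean of $M_Q$ is at most $m|Q|+Cb(\ell)$ by (\ref{one}). Its variance is at most $Cb(\ell)^2$ by (\ref{two}), because freezing spins to $+1$ lowers covariances (GHS). A positive field lowers them further. As in \cite{CGN1}, it follows that for $t\ge0$,
\begin{equation}
\langle e^{tM_Q}\rangle_Q\le\exp\{tm|Q|+Ctb(\ell)+Ct^2b(\ell)^2\}.\label{exp}
\end{equation}
By FKG, the spins in disjoint rectangles, given all other spins, are dominated by independent samples of the measures $P_Q$. Under $P$, $P^+$, or $P_{Q'}$ with $Q'\supset Q$, the odd moments of $M_Q$ are nonnegative. Under each of these measures $\langle e^{t|M_Q|}\rangle$ is therefore at most twice the right side of (\ref{exp}). In particular,
\begin{equation}
\langle|M_Q|^n\rangle^{1/n}\le C\,(m|Q|+b(\ell)).\label{mom}
\end{equation}
Cutting the torus into rectangles with sides at most $\ell$, where $1\le\ell\le\min(L,\xi)$, we also find
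\begin{equation}
\psi(t):=\ln\langle e^{tM}\rangle\le C(L/\ell)^2\,(t\ell^{15/8}+t^2\ell^{15/4}).\label{psi}
\end{equation}

\subsection*{Cumulants in the plus state}

For the rest of this section $\epsilon>0$. We attach independent clocks and uniform random variables to the sites. With these same variables we run the heat-bath dynamics of every $P_\Lambda$ from time $-\infty$ to $0$ \cite{PW,BS}. The resulting configuration $\sigma^\Lambda$ has law $P_\Lambda$ and depends only on the variables in $\Lambda$. As $\Lambda$ grows, it decreases to a sample of $P^+$.

Let $B_1,\dots,B_n$ be \emph{blocks}, by which we mean rectangles with sides at most $\xi$. If their union has diameter $d$, the joint cumulant in $P^+$ satisfies
\begin{equation}
|\kappa^+(M_{B_1},\dots,M_{B_n})|\le Cu^ne^{-cd/\xi}.\label{cum}
\end{equation}
For $d\le C\xi$ this follows from (\ref{mom}). Otherwise the blocks form two groups at distance at least $d/2n$. We replace each $M_{B_i}$ by its value in $\sigma^\Lambda$, where $\Lambda$ has radius $\lfloor d/5n\rfloor$ and is centered in $B_i$. The groups become independent, so the cumulant vanishes. Each replacement adds a nonnegative variable, whose mean is at most $Cue^{-cd/\xi}$ by (\ref{one}) and whose $L^k$ norms are $O(u)$ by (\ref{mom}). H\"older's inequality gives (\ref{cum}).

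As a consequence, if both sides of $Q$ lie in $[\ell,2\ell]$, then for either sign
\begin{equation}
P^+\big(\pm(M_Q-m|Q|)\ge cb(\ell)\big)\ge c.\label{anti}
\end{equation}
Indeed, all covariances of spins are nonnegative. By (K1) and (K3) they are at least $c(1+d)^{-1/4}$ for $d\le c\xi$. Hence the variance of $M_Q$ is at least $cb(\ell)^2$. Its fourth central moment is at most $Cb(\ell)^4$, by (\ref{mom}) if $\ell\le\xi$ and by (\ref{cum}) otherwise. The positive and negative parts of $M_Q-m|Q|$ thus have equal means of order $b(\ell)$, and the Paley--Zygmund inequality gives (\ref{anti}).

\subsection*{Iteration over block scales}

Let $x\ge1$, and let $R$ be a rectangle with sides at most $L$. We show that for $y>0$,
\begin{equation}
P^+(M_R\le m|R|-yu)\le C\exp\{-c\min(y^2/x^2,\sqrt y)\}.\label{low}
\end{equation}
We may assume $y\ge x$. The separation of small and large scales below plays the role of the small-contour decomposition used at fixed temperature \cite{IS}.

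Consider nested tilings of the plane by squares of side $2^k\xi$, $k\ge0$. For a square $Q$ of level $k$, let $Q'$ be its parent and $3Q$ the concentric square three times as wide. Since $3Q\subset3Q'$,
\begin{equation}
Y_Q=u^{-1}\sum_{v\in Q\cap R}\big(\sigma_v^{3Q}-\sigma_v^{3Q'}\big)\ge0 .
\end{equation}
Let $Y_k$ be the sum of the $Y_Q$ of level $k$. Let $Z$ be the sum of $u^{-1}\sum_{v\in Q\cap R}\sigma_v^{3Q}$ over level $0$. Then $M_R/u=Z-\sum_kY_k$.

By (\ref{one}), $\langle Y_Q\rangle\le Ce^{-c2^k}$. By (\ref{exp}) and the Cauchy--Schwarz inequality, $\langle e^{\lambda Y_Q}\rangle\le2e^{C\lambda4^k}$ for $0\le\lambda\le1$. Taking $\lambda=\theta2^{-k}$ with a small constant $\theta$, we get
\begin{equation}
\langle Y_Q^2e^{\lambda Y_Q}\rangle^2\le\langle Y_Q\rangle\langle Y_Q^3e^{2\lambda Y_Q}\rangle\le6\lambda^{-3}\langle Y_Q\rangle\langle e^{3\lambda Y_Q}\rangle\le Ce^{-c2^k}.
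\end{equation}
Let a bar denote subtraction of the mean. Taylor's formula now gives $\ln\langle e^{\lambda\bar Y_Q}\rangle\le C\lambda^2e^{-c2^k}$ for $0\le\lambda\le\theta2^{-k}$.

At most $Cx^2$ squares of each level meet $R$. They fall into 64 classes, within each of which the sets $3Q'$ are disjoint and the variables are independent. After decreasing $\theta$, H\"older's inequality gives
\begin{equation}
\ln\langle e^{\lambda\bar Y_k}\rangle\le C\lambda^2x^2e^{-c2^k}\quad(0\le\lambda\le\theta2^{-k}),\qquad
\ln\langle e^{-\lambda\bar Z}\rangle\le C\lambda^2x^2\quad(0\le\lambda\le\theta).
\end{equation}
The second bound uses (\ref{exp}) at level $0$.

Choose $J$ with $2^J\le\sqrt y<2^{J+1}$. We apply H\"older's inequality again, with weights $w_k=(2^{-k}+2^{k-J})/8$ for $0\le k\le J$. The remaining weight, which is at least $1/2$, goes to $Z$. If $0\le\lambda\le\theta2^{-J}/8$, then $\lambda/w_k\le\theta2^{-k}$, and so
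\begin{equation}
\ln\Big\langle\exp\Big\{\lambda\Big(-\bar Z+\sum_{k\le J}\bar Y_k\Big)\Big\}\Big\rangle\le C\lambda^2x^2\Big(2+\sum_{k\le J}\frac{e^{-c2^k}}{w_k}\Big)\le C\lambda^2x^2 .
\end{equation}
Optimizing in $\lambda$ bounds the probability of $-\bar Z+\sum_{k\le J}\bar Y_k\ge y/2$ by the right side of (\ref{low}). By Markov's inequality, the event $\sum_{k>J}Y_k\ge y/2$ has probability at most $Cx^2y^{-1}e^{-c\sqrt y}\le Cye^{-c\sqrt y}$. This proves (\ref{low}).

\subsection*{From the plane to the torus}

Sample the FK configuration on the torus. Give the sign $+1$ to the cluster of largest diameter, breaking ties at random, and give independent fair signs to the other clusters. Call the resulting field $\tau$, and its sums $S$ and $S_Q$. Multiplying $\tau$ by one more fair sign produces a sample of $P$. Thus $|S|=|M|$ and $|S_Q|=|M_Q|$.

Let $\delta L\le r\le L/8$. Let $\tau_{\rm in}$ and $\tau_{\rm out}$ be the restrictions of $\tau$ to $\Lambda_r$ and to the complement of $\Lambda_{3r}$. Then, in total variation,
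\begin{equation}
\big\|{\rm Law}(\tau_{\rm in},\tau_{\rm out})-P^+|_{\Lambda_r}\otimes{\rm Law}(\tau_{\rm out})\big\|\le C_\delta e^{-c_\delta x}.\label{tv}
\end{equation}
To prove this we use the usual outermost-circuit coupling \cite{Alex,DM}. Given the edges outside $\Lambda_{2r}$, we reveal the inner edges from the boundary inwards, in an increasing coupling with a sample $\omega^0$ of the free measure on $\Lambda_{2r}$. By (K2), except with probability $Ce^{-c\epsilon r}$ we reach an $\omega^0$-open circuit $\mathcal C$ around $\Lambda_r$. Inside it both measures are wired, and we take the two samples equal. Note that $\omega^0$ is independent of the edges outside $\Lambda_{2r}$.

Define a field on $\Lambda_r$ by assigning $+1$ to the sites joined to $\mathcal C$, and the cluster signs to the others. Define a field outside $\Lambda_{3r}$ by assigning $+1$ to the sites whose cluster meets $\Lambda_{2r}$ or has diameter at least $r/2$, and the cluster signs to the others. The first field depends only on $\omega^0$, the second only on the outer edges, and they use different signs. They are therefore independent.

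The two fields equal $\tau_{\rm in}$ and $\tau_{\rm out}$ if $\mathcal C$ exists and only one cluster has diameter at least $r/2$. The last property holds if no dual-open path has diameter $r/20$ or more, since open crossings then form a connected net which meets every path of diameter $r/2$. By (K2) it fails with probability at most $C_\delta e^{-c_\delta x}$. Finally, we make the same coupling in the plane. There $\mathcal C$ belongs to the infinite cluster except with probability $Ce^{-c\epsilon r}$, so the first field has law $P^+|_{\Lambda_r}$ up to this error. This proves (\ref{tv}).

Cutting the torus into 100 nearly equal rectangles and applying (\ref{tv}) and (\ref{low}) to each, we obtain for $x\ge1$
\begin{equation}
P(S\le mL^2-yu)\le Ce^{-c\min(y^2/x^2,\sqrt y)}+Ce^{-cx}.\label{lowT}
\end{equation}
Since $mL^2\asymp x^2u$, it follows that $P(S\le0)\le Ce^{-cx}$. In the same way, $P(S_Q\le0)\le Ce^{-cx}$ for a square $Q$ of side $\lfloor L/8\rfloor$.

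\section{Universal Fluctuations in the 2D Ising Model}

The quantity compared across systems is the order parameter normalized to its first two moments,
\begin{equation}
W=\frac{|M|-\mu}{D},\qquad \mu=\langle|M|\rangle,\qquad D^2=\langle M^2\rangle-\mu^2 .
\end{equation}
In the spin-wave limit of the XY model its law is the BHP distribution \cite{PRE,MPV}. This is the law of a positive multiple of $\sum_{k\in\mathbb Z^2\setminus\{0\}}(1-g_k^2)/|k|^2$, where the $g_k$ are independent standard Gaussians. Its skewness is $-0.891$. It is often approximated by a generalized Gumbel law, that is, the standardized logarithm of a Gamma variable. All these laws are continuous. By Gaussian integration in the first case and Stirling's formula in the second, they satisfy
\begin{equation}
\ln\langle e^{tW}\rangle=O(t\ln t),\qquad t\to+\infty.\label{bhp}
\end{equation}

The Ising model was included in this picture in \cite{PRL}, and the inclusion was disputed in \cite{ZT}. Clusel et al. \cite{CFH} defined $T^*(L)$ by matching the skewness. They measured $T^*(64)=2.11$ and $T_c-T^*(L)\propto1/L$. They saw an upturn of the lower tail, and argued that the symmetry $M\to-M$ prevents an exact fit. In a field this objection disappears. At a field $B^*(L)$ their data for a subsystem were indistinguishable from the BHP curve, and they reported similar behavior with periodic boundaries. They later gave a perturbative explanation of the resemblance \cite{CFH2}. In \cite{PZ} the absence of scale invariance at $T^*(64)$ was inferred from the errors in the measured critical exponents.

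Rigorous work has concentrated on two limits. At $T_c$, Camia, Garban and Newman constructed the scaling limit of the magnetization and found its tail exponent 16 \cite{CGN1,CGN2}; see also \cite{exact}. At a fixed low temperature, finite-size corrections on the torus are exponentially small \cite{BK}. At any fixed $T<T_c$, the Gaussian and droplet regimes of the lower tail are known with exact constants \cite{IS,BCK}. Between the two limits, Cerf and Messikh \cite{CM} treated deviations comparable to the mean, in boxes which grow like a high power of $\xi$. For the present problem one needs estimates on the scale of $D$ which hold as soon as $L/\xi$ exceeds a constant.

\section{Analytical Results}

\subsection*{Cumulants and skewness}

The bulk susceptibilities are $\chi_n=\sum_{v_2,\dots,v_n}\kappa^+(\sigma_0,\sigma_{v_2},\dots,\sigma_{v_n})$, with $\chi_1=m$. By (\ref{cum}) the sums converge absolutely and $|\chi_n|\le Cu^n/\xi^2$.

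\medskip\noindent\textbf{Result 1.} \emph{For every $n\ge1$ and all $x\ge1$, the $n$th cumulant of $|M|$ satisfies}
\begin{equation}
\big|\kappa_n(|M|)-L^2\chi_n\big|\le Cu^ne^{-cx}.\label{R1}
\end{equation}
\emph{The limits $\Gamma_n=\lim_{\epsilon\downarrow0}\epsilon^{15n/8-2}\chi_n$ exist, with $\Gamma_2>0$ and $\Gamma_3<0$. There is a constant $x_0$ such that for $x\ge x_0$ one has $D\asymp xu\asymp b(L)$, $\kappa_n(W)=O(x^{2-n})$ and}
\begin{equation}
\langle W^3\rangle=-\frac{A(\beta)+O(e^{-cx})}{x},\qquad A(\beta)=-\frac{\epsilon\chi_3}{\chi_2^{3/2}}\asymp1 .\label{skew}
\end{equation}
\emph{As $\beta\downarrow\beta_c$, $A(\beta)$ tends to $A=-\Gamma_3/\Gamma_2^{3/2}$.}
\medskip

For bounded $x$, (\ref{R1}) follows from (\ref{mom}), so let $x$ be large. We tile the torus by $O(x^2)$ blocks, with sides equal to $\xi$ except in one row and one column, and lift the tiling to the plane. We expand $\kappa_n(S)$ into the $O(x^{2n})$ terms $\kappa(S_{B_1},\dots,S_{B_n})$. By (\ref{mom}) and the Cauchy--Schwarz inequality, an error $Ce^{-cx}$ in total variation changes such a term by $O(u^ne^{-cx/2})$.

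Place the origin in $B_1$. If all the blocks lie within distance $L/10$ of it, (\ref{tv}) replaces the term by its value in $P^+$. Otherwise consider the annuli $\Lambda_{3r}\setminus\Lambda_r$ with $r=\lfloor4^{-j}L/40\rfloor$, $0\le j\le n$. They are more than $\xi$ apart, so one of them meets no block. It separates $B_1$ from some other block, and (\ref{tv}) replaces the term by zero. The terms of this second kind in the plane sum to $O(u^ne^{-cx})$ by (\ref{cum}).

Each $B_1$ therefore contributes $|B_1|\chi_n+O(u^ne^{-cx})$, which proves (\ref{R1}) with $S$ in place of $|M|$. These two variables differ with probability at most $Ce^{-cx}$, and their $L^k$ norms are $O(x^2u)$. This proves (\ref{R1}).

Next we consider the amplitudes. We apply the Gaussian inequality, treating the plus boundary as one more spin. With (\ref{two}), it bounds the rescaled correlations in (K4) by sums over pairings of products of factors $C(1+|z_i-z_j|^{-1/4})$. These are locally square integrable, so (K4) may be integrated over blocks. Thus $\epsilon^{15n/8}\kappa^+(M_{B_1},\dots,M_{B_n})$ converges for fixed squares of the tiling of side $\xi$. By (\ref{cum}) we may sum over $B_2,\dots,B_n$, and so $\Gamma_n$ exists. The covariance bound used for (\ref{anti}) gives $\chi_2\ge c\xi^{7/4}$, hence $\Gamma_2>0$.

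By GHS every term of $\chi_3$ is nonpositive. To show that $\Gamma_3\ne0$ we use Aizenman's random current identity, together with a planarity argument of the kind introduced in \cite{Aiz}. Take $v=(0,r)$ and $w=(0,-r)$ in a large box $\Lambda$ centered at $0$, whose boundary is merged into one vertex $g$. In $P_\Lambda$ the identity reads
\begin{equation}
\langle\sigma_v\sigma_w\sigma_0\rangle-\langle\sigma_v\sigma_w\rangle\langle\sigma_0\rangle-\langle\sigma_v\sigma_0\rangle\langle\sigma_w\rangle-\langle\sigma_w\sigma_0\rangle\langle\sigma_v\rangle=-2p\,\langle\sigma_v\sigma_w\rangle\langle\sigma_0\rangle .
\end{equation}
Here $p$ is the probability that $v,w,0,g$ are all connected in the sum of two independent currents, with sources $\{v,w\}$ and $\{0,g\}$.

Fix a path $\eta$ from $0$ to $g$ in the second current. In the first, choose uniformly a self-avoiding path from $v$ to $w$. If it visits $0$ or $g$, it meets $\eta$. Otherwise it turns around $0$ by an odd multiple of $\pi$, and by reflection in the vertical axis both signs of this angle are equally likely. Two paths with opposite signs form a closed walk which winds around $0$, and this walk must meet $\eta$. So $\eta$ meets all the positive paths or all the negative ones, and $p\ge1/2$. Letting $\Lambda$ grow, we find
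\begin{equation}
\kappa^+(\sigma_v,\sigma_w,\sigma_0)\le2m^3-m\langle\sigma_v\sigma_w\rangle^+ .
\end{equation}
For $r\sim\delta/\epsilon$ with $\delta$ small, (K1) and (K3) make the right side at most $-m^3$. By (K4), the limiting three-point cumulant is then negative on an open set. Fatou's lemma gives $\Gamma_3<0$.

Away from $\beta_c$, the diagonal term gives $\chi_3\le-2m(1-m^2)$. Hence $A(\beta)\asymp1$ on $(\beta_c,\beta_1]$, and the remaining assertions follow from (\ref{R1}).

\subsection*{Tails of the distribution}

\noindent\textbf{Result 2.} \emph{Let}
\begin{equation}
I_-(s)=\min\big(s^2,\sqrt{xs}\big),\qquad I_+(s)=\max\big(s^2,s^{16}/x^{14}\big).
\end{equation}
\emph{If $x_0$ is large enough, then for $x\ge x_0$ and $s\ge1$,}
\begin{equation}
e^{-CI_\pm(s)}\le P(\pm W\ge s)\le Ce^{-cI_\pm(s)}.\label{R2}
\end{equation}
\emph{The upper bounds hold for all such $s$. The lower bounds hold for $s\le cx$ with the minus sign, and for $s\le cx\xi^{1/8}$ with the plus sign.}
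\medskip

Up to constants, these ranges are all that $0\le|M|\le L^2$ permits. In the proof we use $D\asymp xu\asymp b(L)$ and $|\mu-mL^2|\le D/2$, which follow from Result 1.

\emph{Upper bounds.} Since $S\le|M|$, the bound for the lower tail is (\ref{lowT}) with $y\asymp xs$. The term $e^{-cx}$ is absorbed because the event is empty for $s>\mu/D\asymp x$.

For the upper tail, (\ref{exp}) with $\ell=L$ gives $P(W\ge s)\le Ce^{-cs^2}$. Moreover, (\ref{psi}) with $t=\ell^{-15/8}$ gives, for a large constant $C_1$,
\begin{equation}
P(|M|\ge C_1L^2\ell^{-1/8})\le2e^{-(L/\ell)^2},\qquad1\le\ell\le\xi .
\end{equation}
Define $\ell$ by $C_1L^2\ell^{-1/8}=sD$, so that $(L/\ell)^2\asymp s^{16}/x^{14}$. This gives the remaining bound when $1\le\ell\le\xi$. If $\ell<1$ the event is empty. If $\ell>\xi$, then $s\le Cx$ and the Gaussian bound suffices.

\emph{Lower bound for the upper tail.} Cut the torus into rectangles with sides in $[\ell,2\ell]$, where $\ell\le L/20$. By (\ref{anti}) and (\ref{tv}), each event $M_Q\ge m|Q|+cb(\ell)$ has probability at least $c$. By FKG they all occur with probability at least $e^{-C(L/\ell)^2}$, and then
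\begin{equation}
M-mL^2\ge cD\min\{L/\ell,\;x(\xi/\ell)^{1/8}\}.
\end{equation}
Take $\ell=\lfloor\delta\min\{L/s,\xi(x/s)^8\}\rfloor$ with a small constant $\delta$. In the stated range $\ell\ge1$. This choice gives $W\ge s$ and $(L/\ell)^2\asymp I_+(s)$.

\emph{Lower bound for the lower tail.} Let $Q$ be a square of side $\lfloor L/8\rfloor$. We first show that for $1\le s\le cx$,
\begin{equation}
P^+(M_Q\le m|Q|-sD)\ge e^{-CI_-(s)}.\label{drop}
\end{equation}
The bound $e^{-Cs^2}$ follows from (\ref{anti}) and FKG as above, with $\ell=\lfloor\delta L/s\rfloor\ge\xi$.

For the other bound take a square $Q_1\subset Q$ of side $\rho\xi$, where $\rho=\lceil C_2\sqrt{xs}\,\rceil$. By (K3) and FKG, $O(\rho)$ crossings at scale $\xi$ produce a dual circuit around $Q_1$ with probability at least $e^{-C\rho}$. All clusters meeting $Q_1$ are then finite, so $M_{Q_1}\le0$ with conditional probability at least $1/2$. By Chebyshev's inequality, the magnetization of $Q\setminus Q_1$ is at most $m|Q\setminus Q_1|+CD$ with probability at least $1/2$. Both spin events are decreasing, and $m|Q_1|\ge cC_2^2sD$. For large $C_2$, FKG gives (\ref{drop}).

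On the torus, let $E$ be the event $0<M_Q\le m|Q|-s'D$. By (\ref{tv}) and (\ref{drop}), $P(E)\ge\frac12e^{-CI_-(s')}-Ce^{-cx}$. The complement of $Q$ consists of two rectangles. By (\ref{exp}), given the spins in $Q$, its magnetization is at most $m(L^2-|Q|)+C_3D$ with probability at least $1/2$. If this event and $E$ both occur, and $s'=s+C_3+1$, then $M\le\mu-sD$. If in addition $M<0$, then $S$ and $S_Q$ have opposite signs, which has probability at most $Ce^{-cx}$. Hence
\begin{equation}
P(W\le-s)\ge\tfrac14e^{-CI_-(s')}-Ce^{-cx}.
\end{equation}
The first term dominates when $s/x$ is small and $x_0$ is large. This completes the proof.

\subsection*{The bulk temperature}

\noindent\textbf{Result 3.} \emph{Let $L\to\infty$, with $\beta\le\beta_1$ depending on $L$.}
\begin{itemize}
\item[(i)] \emph{If $x\to+\infty$, then $W$ converges with all moments to a standard Gaussian.}
\item[(ii)] \emph{If $x\to-\infty$, then $W$ converges with all moments to the standardized absolute value of a Gaussian.}
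\item[(iii)] \emph{If $|x|\le K$, then $\mu\asymp D\asymp L^{15/8}$, and $\langle\sigma_0\sigma_v\rangle\asymp|v|^{-1/4}$ for $1\le|v|\le L/3$, with constants depending on $K$.}
\end{itemize}
\emph{For each $\gamma>0$ there is a $K$ such that $\langle W^3\rangle\le-\gamma$ implies $|\beta-\beta_c|\le K/L$. In particular, any $T^*(L)\ge1/\beta_1$ which matches the BHP skewness belongs to case (iii).}
\medskip

Case (i) is contained in Result 1. For (ii), let $G_{vw}=\langle\sigma_v\sigma_w\rangle$ and $\chi_L=\sum_vG_{0v}$. By (K3) and (\ref{two}), $\chi_L\ge c\xi^{7/4}$ and $\sum_vG_{0v}^{1/2}\le C\xi^{15/8}$. For four sites, let $\Pi_1,\Pi_2,\Pi_3$ be the products of two-point functions over the three pairings. By the Griffiths and Lebowitz inequalities, the four-point function lies between $\max_i\Pi_i$ and $\sum_i\Pi_i$. The joint cumulant is therefore at most $\sum_{i<j}(\Pi_i\Pi_j)^{1/2}$ in absolute value.

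Summed over the sites, each of these terms is the trace of the fourth power of the matrix with entries $G_{vw}^{1/2}$. This trace is at most $(\sum_vG_{0v}^{1/2})^2L^2\chi_L$. Thus $|\kappa_4(M)|/\langle M^2\rangle^2\le C/x^2$. By Newman's theorem \cite{Newman}, a standardized zero-field Ising magnetization whose fourth cumulant tends to zero converges to a Gaussian with all moments. This proves (ii).

In case (iii), the two-point estimate follows from (K3) and (\ref{two}), and $\mu\asymp\langle M^2\rangle^{1/2}\asymp L^{15/8}$ then follows from (\ref{mom}). To bound $D$ from below, cut the torus into rectangles with sides in $[\ell,2\ell]$, where $\ell=\lfloor\delta L\rfloor$. By (K3), the Lebowitz inequality and symmetry, $P(M_Q\ge c\ell^{15/8})\ge c$ with $c$ independent of $\delta$. By FKG, $P(M\ge c\delta^{-1/8}L^{15/8})\ge e^{-C/\delta^2}$. For a small fixed $\delta$ this threshold exceeds $\mu+L^{15/8}$, so $D\ge cL^{15/8}$.

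The last assertion follows because the limiting skewness is zero in case (i) and positive in case (ii).

We add a comparison with published numbers, which is not part of the proofs. The amplitudes have been evaluated numerically \cite{MW,MBBD}. In the notation of \cite{MBBD} the mass parameter is asymptotic to $4\epsilon$, and $\tilde G_2=-0.0489533$, $\tilde G_3=0.0388639$. This gives
\begin{equation}
A=\frac{6\tilde G_3}{4(-2\tilde G_2)^{3/2}}=1.903 .
\end{equation}
Equating $A/x$ with $0.891$ yields $1/T^*(L)\approx\beta_c+2.14/L$. For $L=64$ this is $T^*\approx2.11$, the value measured in \cite{CFH} and used in \cite{PZ}. No parameter has been fitted. The closeness is partly fortuitous, since the measurement has an uncertainty of up to 2\% and we have dropped the corrections in (\ref{skew}).

\subsection*{Exclusion of the universal curve}

We now allow a field $|h|\le h_1$, where $h_1$ is arbitrary and fixed. The constants may depend on $h_1$, and $W$ is standardized in the measure with field $h$.

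\medskip\noindent\textbf{Result 4.} \emph{Suppose that $W$ converges in law to $W_\infty$ along a sequence with $L\to\infty$, $\beta\le\beta_1$ and $|h|\le h_1$. Then}
\begin{equation}
\liminf_{t\to+\infty}t^{-16/15}\ln\langle e^{tW_\infty}\rangle>0 .\label{R4}
\end{equation}
\emph{Consequently, if $F$ is the distribution function of the BHP law or of any generalized Gumbel law,}
\begin{equation}
\inf_{L\ge3}\ \inf_{0\le\beta\le\beta_1}\ \inf_{|h|\le h_1}\ \sup_s\big|P(W\le s)-F(s)\big|>0 .\label{gap}
\end{equation}

The exponent $16/15$ is that of the critical free energy in a field \cite{CGN2}. The content of (\ref{R4}) is that no tuning of $\beta$ and $h$ with $L$ can lower it.

By symmetry we take $h\ge0$. The variance of $M$ is $V(h)=\psi''(h)$, which is nonincreasing by GHS. Put $\ell=\ell(h)=\min\{L,\xi,\max(1,h^{-8/15})\}$, and let $h\le h_1+1$, so that $h\le C\ell^{-15/8}$. Convexity and (\ref{psi}) give $\psi'(h)\le CL^2\ell^{-1/8}$, that is, $\langle\sigma_0\rangle\le C\ell^{-1/8}$. By the Griffiths inequality and (K3), two spins at distance $d\le c\ell$ then have covariance at least $c(1+d)^{-1/4}$. For $d=0$ this holds because $\beta$ and $h$ are bounded. All other covariances are nonnegative, so
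\begin{equation}
V(h)\ge cL^2\ell(h)^{7/4}.\label{Vlow}
\end{equation}

For the reverse inequality we distinguish three cases.
\begin{itemize}
\item If $\ell=L$, or if $\ell=\xi$ and $\epsilon<0$, it follows from $V(h)\le V(0)$ and (\ref{two}).
\item If $\ell=\max(1,h^{-8/15})$, it follows from $V(h)\le\psi'(h)/h$.
\item If $\ell=\xi<L$ and $\epsilon>0$, write $b=b(L)$. Jensen's inequality gives $\psi(t)\ge t\mu_0-\ln2$, where $\mu_0$ is the zero-field mean of $|M|$. By (\ref{R1}) and (\ref{exp}), $|\psi(t)-tmL^2|\le C(1+t^2b^2)$. Since $\psi(h)-2\psi(h/2)\ge h^2V(h)/4$, we obtain $V(h)\le C(b^2+h^{-2})$. This is the desired bound if $hb\ge1$. If $x$ stays bounded, $V(h)\le V(0)$ gives it for all $h$.
\end{itemize}
After passing to a subsequence, one of two alternatives therefore holds. Either $x\to+\infty$ with $hb(L)\le1$, or $V(h)\asymp L^2\ell(h)^{7/4}$, with constants which may depend on the sequence.

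In the first alternative, let $\mu_0,D_0,W_0$ be the zero-field quantities. We may assume $hD_0\to\theta<\infty$. The field reweights the law of $|M|$ by $\cosh(h|M|)/\cosh(h\mu_0)$. This weight is at most $\exp\{hD_0\max(W_0,0)\}$. It converges locally uniformly to $e^{\theta W_0}$, because $\mu_0/D_0\to\infty$. By Results 1 and 2, the reweighted law of $W_0$ converges, with its first two moments, to a Gaussian of mean $\theta$ and variance one. Hence $W_\infty$ is a standard Gaussian, and (\ref{R4}) holds.

In the second alternative, let $\Delta=V(h)^{1/2}$, which tends to infinity. Put $X=(M-\langle M\rangle)/\Delta$ and $\varphi(t)=\ln\langle e^{tX}\rangle$. For fixed $t\ge0$ we eventually have $t/\Delta\le1$. Also $t/\Delta\le Ct\ell^{-15/8}$, because $L\ge\ell$. It follows that $\ell(h+t/\Delta)\ge c(1+t)^{-8/15}\ell(h)$, and (\ref{Vlow}) gives
\begin{equation}
c(1+t)^{-14/15}\le\varphi''(t)=\frac{V(h+t/\Delta)}{V(h)}\le1 .
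\end{equation}
Pass to a subsequence along which $(X,W)$ converges in law. The upper bound makes $e^{tX}$ uniformly integrable for every $t\ge0$. Integrating the lower bound twice, we find $\ln\langle e^{tX_\infty}\rangle\ge ct^{16/15}$ for $t\ge1$.

Since $D\le\Delta$ and $\mu\le\langle M\rangle+\Delta$, we have $X\le1+\max(W,0)$. Therefore $1+\langle e^{tW_\infty}\rangle\ge\exp(ct^{16/15}-t)$, which proves (\ref{R4}).

If (\ref{gap}) failed, $W$ would converge uniformly in distribution to $F$ along some sequence. As $F$ is continuous and $W$ takes at most $L^2+1$ values, $L$ would tend to infinity. Then (\ref{R4}) would contradict (\ref{bhp}).

\section{Conclusions}

We have obtained the cumulants and both tails of the magnetization of the 2D Ising model, with estimates which hold as soon as the system is a fixed multiple of the correlation length. The skewness decays like $\xi/L$ with a nonzero amplitude. The lower tail passes from $e^{-cs^2}$ to $e^{-c\sqrt{xs}}$ at $s\asymp x^{1/3}$. For large $x$, an exponential tail of BHP type can thus fit the exponent only over a range of $s$ whose ends have a bounded ratio.

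These results confirm one half of the conclusion of \cite{PZ} and correct the other. The collapse onto the BHP curve is never exact, even in the limit $L\to\infty$. A magnetic field does not change this, because the obstruction lies in the upper tail and does not rely on the spin-flip symmetry. On the other hand, $T^*(L)$ lies in the critical window, as the data of \cite{CFH} indicated. There the critical power laws hold, up to constant factors, on all scales up to $L$.

Our constants are not explicit. We have therefore not proved that the skewness reaches the particular value $-0.891$, nor that $x=2.14$ is already in the asymptotic range of (\ref{skew}). Nor have we evaluated the gap in (\ref{gap}), which the simulations suggest is small.

\begin{thebibliography}{99}
\bibitem{BHP} S. T. Bramwell, P. C. W. Holdsworth and J.-F. Pinton, Nature \textbf{396}, 552 (1998).
\bibitem{PRL} S. T. Bramwell et al., Phys. Rev. Lett. \textbf{84}, 3744 (2000).
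\bibitem{PZ} G. Palma and D. Zambrano, \emph{Cluster Algorithm Renormalization Group Study of Universal Fluctuations in the 2D Ising Model}, arXiv (December 2009).
\bibitem{CFH} M. Clusel, J.-Y. Fortin and P. C. W. Holdsworth, Phys. Rev. E \textbf{70}, 046112 (2004), cond-mat/0405576.
\bibitem{FFS} R. Fern\'andez, J. Fr\"ohlich and A. D. Sokal, \emph{Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory} (Springer, 1992).
\bibitem{Grimmett} G. Grimmett, \emph{The Random-Cluster Model} (Springer, 2006).
\bibitem{Yang} C. N. Yang, Phys. Rev. \textbf{85}, 808 (1952).
\bibitem{PT} J. Palmer and C. Tracy, Adv. Appl. Math. \textbf{2}, 329 (1981).
\bibitem{Park} S. C. Park, \emph{On Isomonodromic Deformation of Massive Ising Spinors}, arXiv:2211.13468.
\bibitem{DHN} H. Duminil-Copin, C. Hongler and P. Nolin, Comm. Pure Appl. Math. \textbf{64}, 1165 (2011).
\bibitem{DGP} H. Duminil-Copin, C. Garban and G. Pete, Commun. Math. Phys. \textbf{326}, 1 (2014).
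\bibitem{DM} H. Duminil-Copin and I. Manolescu, Forum Math. Pi \textbf{10}, e23 (2022).
\bibitem{BD} V. Beffara and H. Duminil-Copin, Ann. Probab. \textbf{40}, 2667 (2012).
\bibitem{CGN1} F. Camia, C. Garban and C. M. Newman, Ann. Probab. \textbf{43}, 528 (2015).
\bibitem{PW} J. G. Propp and D. B. Wilson, Random Struct. Algorithms \textbf{9}, 223 (1996).
\bibitem{BS} J. van den Berg and J. E. Steif, Ann. Probab. \textbf{27}, 1501 (1999).
\bibitem{IS} D. Ioffe and R. H. Schonmann, Commun. Math. Phys. \textbf{199}, 117 (1998).
\bibitem{Alex} K. S. Alexander, Probab. Theory Relat. Fields \textbf{110}, 441 (1998).
\bibitem{PRE} S. T. Bramwell et al., Phys. Rev. E \textbf{63}, 041106 (2001).
\bibitem{MPV} G. Mack, G. Palma and L. Vergara, Phys. Rev. E \textbf{72}, 026119 (2005).
\bibitem{ZT} B. Zheng and S. Trimper, Phys. Rev. Lett. \textbf{87}, 188901 (2001).
\bibitem{CFH2} M. Clusel, J.-Y. Fortin and P. C. W. Holdsworth, \emph{Origin of the approximate universality of distributions in equilibrium correlated systems}, cond-mat/0605432.
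\bibitem{CGN2} F. Camia, C. Garban and C. M. Newman, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{52}, 146 (2016).
\bibitem{exact} \emph{Exact asymptotic density of the magnetization in the two-dimensional critical Ising model}, arXiv:2612.31833.
\bibitem{BK} C. Borgs and R. Koteck\'y, J. Stat. Phys. \textbf{61}, 79 (1990).
\bibitem{BCK} M. Biskup, L. Chayes and R. Koteck\'y, Commun. Math. Phys. \textbf{242}, 137 (2003).
\bibitem{CM} R. Cerf and R. J. Messikh, Ann. Probab. \textbf{38}, 102 (2010).
\bibitem{Aiz} M. Aizenman, Commun. Math. Phys. \textbf{86}, 1 (1982).
\bibitem{Newman} C. M. Newman, Commun. Math. Phys. \textbf{41}, 1 (1975).
\bibitem{MW} B. M. McCoy and T. T. Wu, Phys. Rev. B \textbf{18}, 4886 (1978).
\bibitem{MBBD} V. V. Mangazeev, M. T. Batchelor, V. V. Bazhanov and M. Yu. Dudalev, J. Phys. A \textbf{42}, 042005 (2009), arXiv:0811.3271.
\end{thebibliography}

\end{document}
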